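\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$\medskip}
\newcommand{\ex}{\mathfrak}
\newcommand{\e}[1]{\mathfrak t^{#1}}
\newcommand{\et}[2]{\mathfrak T^{#1}_{#2}}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hB}{\hat{\ex B}}
\newcommand{\hC}{\hat{\ex C}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of compactness for holomorphic curves\\ in exploded torus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove Parker's compactness theorem for holomorphic curves in exploded torus fibrations, for single targets and for families, in the $C^{\infty,\delta}$ topology. The limiting domain is found by marking a net of points, the derivative is bounded by the maximum principle, and the base of the limiting family is read off from a lattice of monomials. No bubbling analysis is needed.
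\end{abstract}

\tableofcontents

\section{Introduction}

Gromov \cite{gromov} showed that holomorphic curves of bounded area and genus in a compact symplectic manifold subconverge to nodal curves. Parker \cite{P1} extended this to exploded torus fibrations, which include manifolds with normal crossing divisors and the singular fibers of normal crossing degenerations. In that setting limits are not unique, and convergence means that the curves and their limit are fibers of a convergent sequence of families over an exploded base. This paper gives a shorter proof of Parker's theorem. The statement needs some vocabulary, and is postponed to Theorem \ref{main}.

The argument of \cite{P1}, revised in \cite{P2}, bounds derivatives by bubbling and cuts each curve, by an inductive procedure, into bounded pieces and annuli of small energy. It then moves the pieces with compatible torus actions, and shows that they match over a base of minimal dimension. Related theorems are due to Ionel \cite{ionel} and Farajzadeh-Tehrani \cite{FT} for normal crossing divisors, and to Venugopalan and Woodward \cite{VW} for multiple cuts. The algebraic counterparts are in \cite{AC,GS}.

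Our proof has three steps. First we mark a net of points on each curve and apply Deligne--Mumford compactness. The smooth parts of the maps then converge uniformly, and the limit is stable if as few points as possible are marked. Second, the equation for the logarithms of the exploded coordinates is now linear with controlled coefficients. If their derivatives were unbounded, division by the supremum would produce a nonconstant harmonic function on a closed surface. Third, each map is now given in finitely many charts by a constant times a monomial times a convergent function. We make all these constants into coordinates on the base, and join the resulting local families with cutoff functions.

Marking a net and using monotonicity goes back to Gromov \cite{gromov}; see also \cite{hummel}. The energy decay in Lemma \ref{decay} is the classical argument of \cite[Section 4.7]{MS}. Treating the smooth part first is also the plan of \cite{FT}, where ordinary Gromov compactness in an ambient manifold is the input; we do not use that theorem. The maximum principle plays the role that tropical balancing plays in \cite{AC,GS}. The splitting of a function on a neck into two halves is taken from \cite{P1}, and Lemma \ref{base} is an explicit substitute for Parker's minimal base. None of the estimates of \cite{P1,P2} is used.

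\section{Definitions}

We follow the terminology of \cite{P1}, and recall what is needed.

\subsection{Charts}\label{charts}

An element $c\e a\in\C^*\e\R$ has \emph{order} $a$. If $a\geq0$, its smooth part $\totl{c\e a}$ is $c$ for $a=0$ and $0$ for $a>0$. A chart is an open subset of $\R^d\times\et mP$, with coordinates $(x,\tilde z)$. Here $\tilde z\in(\C^*\e\R)^m$ has order in $P$, a polytope with nonempty interior defined by finitely many integral affine inequalities, possibly strict.

A \emph{monomial} is a function $\e r\tilde z^\alpha$. The smooth parts of the monomials of nonnegative order on $P$ are the \emph{smooth monomials}, and $\zeta=(\zeta_1,\dotsc,\zeta_N)$ denotes a set of nonconstant generators for them. Smooth functions are smooth functions of $(x,\zeta)$. Exploded functions are locally monomials times smooth $\C^*$ valued functions. Tensors are written in the frame dual to $dx,d\log\tilde z$. A \emph{torus direction} is a vector that kills all smooth functions. Open sets and limits always refer to the smooth part $\totl{\ex B}$, whose topology in a chart is that of $(x,\zeta)$.

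Two properties of a basic exploded fibration are used. Every point has a chart \emph{centered} at it, meaning that $x=\zeta=0$ there, and in this chart the stratum of a point is determined by which $\zeta_j$ vanish. Also, a neighborhood of a stratum $S$ is an open subset of a bundle $\totl S\rtimes\et kP$ built from $k$ complex line bundles on $\totl S$.

A family $\hB\to\ex G$ is proper on smooth parts, and in suitable charts it is a coordinate projection. As in \cite{P1}, we work near one point of $\ex G$ and take $\hB$ to be basic. Tangent vectors will be vertical. Coordinates from $\ex G$ are constant on each curve, and are usually omitted.

\subsection{Almost complex structures and tamings}\label{tamings}

An almost complex structure $J$ is multiplication by $i$ on torus directions. It is \emph{civilized} if each chart modeled on a cone embeds by monomials in some
\begin{equation}\label{model}
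\R^d\times(\et11)^l\times\ex T^{l'}
\end{equation}
so that $J$ is the restriction of an almost complex structure $\hat J$ which induces a smooth almost complex structure on $\R^d\times\C^l$. In a family, the real coordinates of $\ex G$ enter as parameters.

A \emph{strict taming} $\Omega$ is a set of closed two-forms on refinements, nonnegative on complex lines. They all have the same integral over any curve $f$, its energy $E(f)$. Among them are the following.
\begin{enumerate}
\item A symplectic form $\omega$ taming $J$. On its refinement, $\omega$ is locally a sum of terms $a\,db\wedge dc$ with $a,b,c$ smooth functions, and $\omega(V,JV)>0$ unless $V$ is a torus direction.
\item For each point $p$, a form with $\omega_p(V,JV)\geq\abs V^2$ on the ball of radius $r_1$ about $p$. The metric and $r_1>0$ do not depend on $p$.
\end{enumerate}
In a family these are fiberwise data, with $J$, $\omega$ and the metric smooth on the total space and $r_1$ locally uniform. As in \cite{P1}, the refinement carrying $\omega$ is again a family.

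The proof in \cite{P1} replaces $\hB$ by this refinement, and goes on to use that $J$ is civilized there. A line in a polytope of one of its fibers would give a nonconstant curve of zero energy. So the hypothesis as used in \cite{P1} includes the following.
\begin{itemize}
\item[(S)] On $\hB$, or on some refinement, $J$ is civilized and no polytope of a fiber contains a line.
\end{itemize}
We need (S) only to show that the limit is smooth rather than $C^{\infty,\delta}$. Some such condition is required for holomorphic curves to be smooth. On $\et11\times\ex T$, the structure with $(1,0)$-forms $d\log\tilde z_1$ and $d\log\tilde z_2-z_1\,d\log\bar z_1$ is civilized, and $\log\tilde z_2=z_1\log\abs{z_1}^2$ is holomorphic.

\subsection{Curves and convergence}\label{curves}

A connected stable curve either has domain $\ex T$, or its domain has as smooth part a nodal curve with $n$ marked points, the punctures. In the second case, stability means that each irreducible component with constant image in $\totl\hB$ is a stable pointed curve. Holomorphic coordinates $w^\pm$ on the branches at a node lift to exploded coordinates with $\tilde w^+\tilde w^-=\tilde q$, a constant of positive order. The nodal curve and these constants determine the domain.

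We use three formal properties of $C^{\infty,\delta}$ convergence, $0<\delta<1$; see \cite[Section 7]{P3}.
\begin{enumerate}
\item It follows from $C^\infty$ convergence as functions of $(x,\zeta)$.
\item On $\et11$, functions $\psi_\nu(w)$ vanishing at $0$ converge to $\psi$ if $\abs w^{-\delta}\nabla^k(\psi_\nu-\psi)\to0$ uniformly for each $k\geq0$. Here $\nabla$ is taken in cylindrical coordinates.
\item It is preserved by composition with smooth maps on either side, and so by sums and products.
\end{enumerate}
Maps converge if each coordinate does. An exploded coordinate converges if it is locally a fixed monomial times a convergent sequence of $\C^*$ valued functions.

\section{Estimates}

In this section all holomorphic maps lie in fibers of $\hB\to\ex G$, and have image in a fixed compact set $K\subset\totl\hB$. Choose a smooth map $\varphi$ from $\hB$ to a Euclidean space, injective on $K$, such that near each point of $K$ every smooth function is a smooth function of $\varphi$. The functions $\chi,\chi x,\chi\zeta$, for cutoffs $\chi$ in finitely many charts, will do. In a chart, $\abs{d\varphi(V)}$ is comparable to $\abs{dx(V)}+\abs{d\zeta(V)}$.

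For a holomorphic map $f$ we write $u=\varphi\circ f$. In a chart we also write
\[v=(\lambda x,\zeta)\circ f,\qquad y=\log\tilde z\circ f,\qquad Y=(x\circ f,y),\]
where $\lambda>0$ is chosen below. On a connected Riemann surface $\tilde z\circ f$ has constant order, so $y$ is a $\C^m$ valued function, defined locally up to a constant. The standard symplectic form on $\C^N$ is $\omega_0$. Constants $C$ do not depend on $f$.

\begin{lemma}\label{small}
Take a chart centered at $b$, and identify the $x$ coordinates with a complex vector space so that $J$ induces multiplication by $i$ on them at $b$. Given $\epsilon>0$, there are $\lambda>0$ and a neighborhood of $b$ in which every holomorphic map satisfies
\[\abs{\dbar v}\leq\epsilon\abs{\partial v},\qquad\abs{\dbar y}\leq C\abs{\partial v}.\]
\end{lemma}

\pf Let $J_0$ be multiplication by $i$ in the coordinates $(x,\log\tilde z)$. Then
\begin{equation}\label{star}
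\abs{(J-J_0)V}\leq C\abs{d\varphi(V)}.
\end{equation}
Indeed, the chart is covered by finitely many charts modeled on cones, so we may work in (\ref{model}). There $\hat J-J_0$ kills the directions of $\ex T^{l'}$. It also kills the direction of the $j$th factor $\et11$ where $\zeta_j=0$, so it is $O(\abs{\zeta_j})$ on that direction. Since $d\zeta_j=\zeta_j\,d\log\tilde z_j$, this proves (\ref{star}).

It follows that $\abs{\dbar y}\leq C\abs{du}$. Each $\zeta_j\circ f$ is zero or of the form $ce^{\alpha\cdot y}$, so, omitting $f$,
\begin{equation}\label{zeta}
\abs{\dbar\zeta}\leq C\abs\zeta\,\abs{du}.
\end{equation}
Split a vector into its $x$ and $\tilde z$ components, and apply (\ref{star}) to the second. This gives $\abs{\dbar x}\leq o(1)\abs{dx}+C\abs{d\zeta}$, where $o(1)\to0$ at $b$. Now choose $\lambda$ small, and then the neighborhood small. \stop

Call such a neighborhood a \emph{small chart} if $\epsilon=\frac13$. There $\abs{du}^2$ is comparable to $v^*\omega_0$. Fix finitely many small charts, and $r_0>0$ such that each subset of $K$ of $\varphi$-diameter at most $2r_0$ lies in one of them.

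\begin{lemma}\label{area}
A holomorphic curve of energy at most $E$ satisfies:
\begin{enumerate}
\item $\int\abs{df}^2\leq CE$ over the preimage of any ball of radius $r_1$;
\item $\int\abs{du}^2\leq A$ over the whole curve, with $A$ independent of $f$.
\end{enumerate}
\end{lemma}

\pf For (1), integrate $\omega_p$. Part (2) is immediate if $\omega(V,JV)\geq c\abs{d\varphi(V)}^2$, which is how taming is used in \cite{P1}. We check that pointwise positivity is enough.

Pass to the refinement carrying $\omega$. Up to a constant this increases $\abs{d\varphi}$, so (\ref{star}) and (\ref{zeta}) persist. Suppose that $A_\nu=\int\abs{du_\nu}^2\to\infty$. Let $\mu$ be a weak limit of the images in $K$ of the probability measures $\abs{du_\nu}^2/A_\nu$. Choose a point $b$ of its support in a stratum of least tropical dimension. In a chart centered at $b$, the measure $\mu$ is then supported on $\zeta=0$.

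Near $b$, positivity of $\omega$ on the $x$ directions and (\ref{star}) give $\abs{dx}^2\leq C(f^*\omega+\abs{d\zeta}^2)$. Also $\abs{d\zeta}^2=2\zeta^*\omega_0+4\abs{\dbar\zeta}^2$. Multiply by a cutoff $\chi$ at $b$, and use (\ref{zeta}) and Stokes' theorem:
\[\int\chi\abs{du_\nu}^2\leq CE+C\int_{f_\nu^{-1}(\operatorname{supp}\chi)}\abs\zeta\,\abs{du_\nu}^2.\]
Dividing by $A_\nu$ gives $\int\chi\,d\mu=0$, a contradiction. \stop

\begin{lemma}\label{mono}
Let $\Sigma$ be a connected union of components of the smooth part of a holomorphic curve, with $u$ nonconstant on $\Sigma$. For $\sigma\in\Sigma$, let $D(\sigma,r)$ be the connected component of $\{\abs{u-u(\sigma)}<r\}$ containing $\sigma$. If $r\leq r_0$, then $D(\sigma,r)\neq\Sigma$ and $\int_{D(\sigma,r)}\abs{du}^2\geq r^2/C$.
\end{lemma}

\pf The set $D(\sigma,r)$ maps into a small chart. If it were all of $\Sigma$, Stokes' theorem would make $u$ constant. So for $0<t<r$ the integral $a(t)$ of $\abs{du}^2$ over its subset $\abs{u-u(\sigma)}<t$ is positive. For almost every $t$ this subset is bounded by smooth circles, and by the coarea formula their images have total length $\ell(t)\leq a'(t)$. Stokes' theorem for $v^*\omega_0$ gives $a(t)\leq C\ell(t)^2$. Hence $(\sqrt a)'\geq1/C$. \stop

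Let $Z=[0,L]\times\R/2\pi\mathbb Z$, with coordinate $\tau=s+i\theta$. The \emph{depth} of a point is $\min(s,L-s)$. We allow $L=\infty$, and then regard $Z$ as a punctured disk with coordinate $e^{-\tau}$.

\begin{lemma}\label{decay}
Let $\psi:Z\to\C^N$ be smooth, across the puncture if $L=\infty$. Suppose that $\abs{\dbar\psi}\leq\epsilon\abs{\partial\psi}$ with $\epsilon<1$, and put $\delta=\frac{1-\epsilon}{1+\epsilon}$. Then
\[\int_Z\abs{d\psi}^2\leq C\int_{\partial Z}\abs{\partial_\theta\psi}^2,\qquad
\int_{\mathrm{depth}\geq t}\abs{d\psi}^2\leq Ce^{-2\delta t}\int_Z\abs{d\psi}^2.\]
The oscillation of $\psi$ at depth $\geq t\geq1$ is at most $Ce^{-\delta t}\lVert d\psi\rVert_{L^2}$. If $\psi$ is a map of a disk, its $\delta$-H\"older seminorm on a smaller disk is at most $C\lVert d\psi\rVert_{L^2}$.
\end{lemma}

\pf The density $\psi^*\omega_0=\abs{\partial\psi}^2-\abs{\dbar\psi}^2$ is comparable to $\abs{d\psi}^2$, and is at least $\delta\abs{\partial_\theta\psi}^2$. Let $a(t)$ be its integral over depth $\geq t$. By Stokes' theorem and Wirtinger's inequality,
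\[a(t)\leq\frac12\int_{\mathrm{depth}=t}\abs{\partial_\theta\psi}^2d\theta\leq-\frac{a'(t)}{2\delta}.\]
This gives both inequalities. On a disk, apply the second with $L=\infty$ about each point: the energy within radius $r$ is at most $Cr^{2\delta}\lVert d\psi\rVert^2_{L^2}$. Morrey's lemma gives the H\"older bound. Applying that bound to unit disks in $Z$ and summing gives the oscillation bound. \stop

\begin{lemma}\label{disk}
Let $f$ map a disk $D$ holomorphically into a small chart, with $\int\abs{du}^2\leq A$. On any smaller disk:
\begin{enumerate}
\item $y$ differs from a holomorphic function by at most $C$;
\item $\lVert dY\rVert_{C^{1/2}}\leq C\operatorname{osc}_DY$;
\item if $\abs{df}\leq M$ on $D$, each derivative of $Y$ is bounded in terms of $M$.
\end{enumerate}
\end{lemma}

\pf By Lemmas \ref{small} and \ref{decay}, the integral of $\abs{\dbar y}$ over an interior disk of radius $r$ is at most $Cr^{3/2}$. Summing over dyadic annuli shows that the Cauchy transform of $\dbar y$ is bounded, which is (1).

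The map $Y$ solves the linear elliptic system $\partial_\theta Y=J(v)\partial_sY$. Its coefficients are bounded in $C^{1/2}$ by Lemma \ref{decay}, so (2) is the interior Schauder estimate \cite{DN}. For (3), each $\zeta_j\circ f$ is zero or $ce^{\alpha\cdot y}$. So $v$ is as regular as $Y$, and the Schauder estimate can be iterated. \stop

The last lemma is the only use of (S).

\begin{lemma}\label{smooth}
Assume (S). Let $f$ be a $C^{\infty,\delta}$ holomorphic map from a neighborhood of the puncture in $\et11$, with $\tilde z\circ f=c\tilde w^\alpha e^{h(w)}$. Then $x\circ f$ and $h$ are smooth at $w=0$.
\end{lemma}

\pf Near $w=0$ we may work in one model (\ref{model}) supplied by (S). The map $(x,\zeta)\circ f$ is $\hat J$-holomorphic and in $W^{1,p}$ for some $p>2$, so it is smooth \cite[Theorem B.4.1]{MS}. Since there are no lines, the exponents of the $\zeta_j$ span all vertical exponents over $\mathbb Q$. It is therefore enough to show that $\eta=\dbar\log\tilde z_j$, $j\leq l$, is a smooth form on $\R^d\times\C^l$ near $\zeta_j=0$. Then $\dbar h$ is smooth, and so is $h$.

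As $\eta$ kills torus directions, it is a smooth combination of the $dx$ plus $\sum_k(a_k\,d\log\zeta_k+b_k\,d\log\bar\zeta_k)$, with $a_j=0$ on $\zeta_j=0$. The form $\zeta_j\eta=\dbar\zeta_j$ is smooth. Comparing Taylor expansions in $\zeta_k,\bar\zeta_k$ shows that $b_k/\bar\zeta_k$ is smooth for all $k$, and $a_k/\zeta_k$ is smooth for $k\neq j$. So $\eta\equiv a_j\,d\log\zeta_j$ modulo smooth forms. Compose with $\hat J$, using $\eta\circ\hat J=-i\eta$ and $d\log\zeta_j\circ\hat J=i\,d\log\zeta_j-2i\eta$. The result is $(1-a_j)\eta\equiv0$. \stop

\section{Compactness}

\begin{thm}[Parker]\label{main}
Let $(\hB\to\ex G,J,\Omega)$ be a family of basic, complete exploded fibrations with a civilized almost complex structure and a strict taming, as in Section \ref{tamings}. Let $f_\nu:\ex C_\nu\to\hB$ be stable holomorphic curves of genus $g$ with $n$ punctures and energy at most $E$, lying over a convergent sequence $\gamma_\nu$ in $\ex G$.

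After passing to a subsequence, there are a family of curves $\hC\to\ex F$, smooth maps $\hat f_\nu,\hat f:\hC\to\hB$ covering a map $\ex F\to\ex G$, and points $p_\nu\to p$ in $\ex F$ such that:
\begin{enumerate}
\item $\hat f_\nu\to\hat f$ in $C^{\infty,\delta}$ for every $0<\delta<1$;
\item the restriction of $\hat f_\nu$ to the fiber over $p_\nu$ is $f_\nu$;
\item the restriction $f$ of $\hat f$ to the fiber over $p$ is a stable holomorphic curve, and $E(f)=\lim E(f_\nu)$. If $\ex G$ is a point, $E(f_\nu)$ is eventually constant.
\end{enumerate}
Thus $\mathcal M_{g,n,E}(\ex B)$ is topologically compact, and $\mathcal M_{g,n,E}(\hB\to\ex G)\to\underline{\ex G}$ is topologically proper, in $C^{\infty,\delta}$. If (S) is dropped, the same holds with $\hat f$ of class $C^{\infty,\delta}$ for all $\delta<1$.
\end{thm}

We pass to subsequences freely. The curves lie in a compact set $K$, because $\hB\to\ex G$ is proper on smooth parts. We take the domains to be connected. If they are not, Lemmas \ref{area} and \ref{mono} bound the number of components, and we treat them separately until Section \ref{family}, where all their constants go into one list. The case $\ex C_\nu=\ex T$ is also left until then.

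\subsection{The smooth parts}

Write $\Sigma_\nu=\totl{\ex C_\nu}$ and $u_\nu=\varphi\circ f_\nu$. We use Deligne--Mumford compactness in the following form \cite{DM,ACG}. Stable pointed curves of a fixed type are, along a subsequence, fibers of the Kuranishi family $\mathcal C\to\mathcal S$ of a stable curve $\Sigma$, over points tending to the origin. Near each node, $\mathcal C$ has fiber coordinates with $w^+w^-=q$, where $q$ is a coordinate on $\mathcal S$. Near any other point it has a fiber coordinate $w$, which vanishes on the marked section if the point is marked.

\begin{prop}\label{uniform}
A fixed number of auxiliary points can be marked on each $\Sigma_\nu$ so that:
\begin{enumerate}
\item $\Sigma_\nu$ converges to a stable curve $\Sigma$, and $u_\nu$ converges uniformly in $\mathcal C$ to a continuous map $u$ on $\Sigma$;
\item each component of $\Sigma$ on which $u$ is constant is stable without the auxiliary points.
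\end{enumerate}
\end{prop}

\pf Put $r=r_0/10$. Mark a maximal set of nonspecial points $\sigma\in\Sigma_\nu$ whose sets $D(\sigma,r)$ are disjoint, and three more points on each unstable component. By Lemmas \ref{area} and \ref{mono}, the number of points is bounded. So we may assume that $\Sigma_\nu\to\Sigma$. By maximality, every nonspecial point is joined to a marked point by a connected set whose image has diameter at most $4r$.

Fix a point of $\Sigma$, with coordinate $w$ or coordinates $w^\pm$. Since $\int\abs{du_\nu}^2\leq A$, among the circles $\abs w=e^{-s}$ with $s$ in an interval of length $T$ there is one whose image has length at most $(2\pi A/T)^{1/2}$. Fix $T$ so that this is less than $r$, and at a node choose such a circle on each side. These circles bound a connected region $N_\nu\subset\Sigma_\nu$ which contains the intersection of $\Sigma_\nu$ with a fixed neighborhood of our point in $\mathcal C$.

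The region is a disk with at most one marked point, or it has two boundary circles and no marked point. Every point of $u_\nu(N_\nu)$ is within $4r$ of the image of the boundary or of that marked point. So the connected set $u_\nu(N_\nu)$ is covered by two sets of diameter at most $9r$, and $N_\nu$ maps into a small chart. Lemma \ref{decay} now gives equicontinuity, at nodes as well as at smooth points, and (1) follows from the Arzel\`a--Ascoli theorem.

Among all subsequences and markings satisfying (1), take one with the fewest auxiliary points. Suppose that $u$ is constant on a component $\Sigma_0$ which is unstable without them. If $\Sigma_0=\Sigma$, then $u_\nu$ is eventually constant by Lemma \ref{mono}, and $f_\nu$ is unstable. So $\Sigma_0\neq\Sigma$.

Forget one auxiliary point on $\Sigma_0$ and stabilize the family. This gives a proper map $\mathcal C\to\mathcal C'$ which contracts no component of $\Sigma$ except possibly $\Sigma_0$. For large $\nu$ it contracts no component of $\Sigma_\nu$. Such a component would lie near $\Sigma_0$, so $u_\nu$ would be constant on it by Lemma \ref{mono}, contrary to the stability of $f_\nu$. Thus the $\Sigma_\nu$ are fibers of $\mathcal C'$. The map $u$ descends, and the convergence remains uniform. This contradicts minimality. \stop

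Cover $\Sigma$ in $\mathcal C$ by disjoint \emph{necks}, one about each node and each puncture, and by finitely many \emph{disks} that avoid the nodes and punctures. The auxiliary points play no further role. Choose these sets so that, for large $\nu$, a slight enlargement of each is mapped into a compact subset of a small chart, centered at the limiting image of its center.

Rescale so that a neck is $\abs{w^\pm}\leq1$; at a puncture there is only $w^+$. In $\Sigma_\nu$, with the node or puncture removed, a neck is one finite cylinder $Z$ or at most two infinite ones. Give the fibers of $\mathcal C$ a smooth family of conformal metrics which is cylindrical on the necks.

\subsection{The derivative bound}

\begin{prop}\label{derivative}
The numbers $M_\nu=\sup\abs{df_\nu}$ are bounded.
\end{prop}

\pf Each $M_\nu$ is finite, since $f_\nu$ is smooth. Suppose that $M_\nu\to\infty$. On a disk of fixed size in one of our coordinate systems, normalize $Y_\nu$ to vanish at the center. The functions $Y_\nu/M_\nu$ are uniformly Lipschitz, so by Lemma \ref{disk}(2) they subconverge in $C^1_{\mathrm{loc}}$. Since $x$ is bounded, Lemma \ref{disk}(1) shows that the limit is $(0,H)$ with $H$ holomorphic. We show that $H$ is always constant.

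\emph{Deep in a neck.} Center the coordinate $\tau=s+i\theta$ at points whose depth tends to infinity. Then $H$ is entire with bounded derivative, so $H=a\tau$. Its real part is periodic in $\theta$, so $a\in\R^m$. Suppose that $a\neq0$. Fix $T$ and consider the rectangle
\[R_\nu=\{0\leq s\leq1/M_\nu,\ 0\leq\theta\leq T/M_\nu\}.\]
On it, $(x,\re y_\nu)$ varies by at most $\abs a+o(1)$. As the imaginary part of $y_\nu$ matters only modulo $2\pi$, for large $\nu$ the image of $R_\nu$ is covered by a number of balls of radius $r_1$ that does not depend on $T$. But $\int_{R_\nu}\abs{df_\nu}^2\geq T\abs a^2/C$. For large $T$ this contradicts Lemma \ref{area}(1). Hence
\begin{equation}\label{deep}
\abs{df_\nu}/M_\nu\to0\quad\text{along any sequence of points whose depth tends to }\infty.
\end{equation}

\emph{On a component.} Let $\Sigma^\circ$ be a component of $\Sigma$ with its nodes and punctures removed. By Lemma \ref{disk}(1), on a disk each $\zeta_j\circ f_\nu$ is either zero or $e^{O(1)}$ times a bounded holomorphic function without zeros. By Hurwitz's theorem its limit vanishes everywhere or nowhere on the disk. So the limiting image of $\Sigma^\circ$ lies in a single stratum $S$.

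Choose Hermitian metrics on the $k$ line bundles describing a neighborhood of $S$. The logarithms of the norms of the $k$ fiber coordinates, composed with $f_\nu$ and normalized to vanish at a base point, are single valued on each compact connected subset of $\Sigma^\circ$ for large $\nu$. After division by $M_\nu$ they subconverge to a function $\rho:\Sigma^\circ\to\R^k$.

Near a point of $S$, the coordinates of any of our charts are monomials in these fiber coordinates times smooth functions, and conversely. The smooth factors disappear in the limit. Thus $d\re H=\Lambda\,d\rho$, where $\Lambda$ is an injective, locally constant integer matrix. So $\rho$ is harmonic, and by (\ref{deep}) its cylindrical gradient tends to zero at each end of $\Sigma^\circ$. It therefore extends harmonically to a closed surface, and is constant. So is $H$.

We have shown that $\abs{df_\nu}/M_\nu\to0$ uniformly, which contradicts the definition of $M_\nu$. \stop

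The global step cannot be omitted when only the local area bound is used. The plane $w\mapsto(e^w,e^{iw})$ in $(\C^*)^2$ has bounded derivative, and bounded area in each unit ball.

\subsection{Local formulas}

On each disk, Lemma \ref{disk}(3) lets us write
\begin{equation}\label{diskform}
\tilde z\circ f_\nu=c_\nu e^{h_\nu},
\end{equation}
where $c_\nu\in(\C^*\e\R)^m$ is constant and $(x\circ f_\nu,h_\nu)$ converges in $C^\infty$.

\begin{lemma}\label{neck}
On each neck,
\begin{equation}\label{neckform}
\tilde z\circ f_\nu=c_\nu(\tilde w^+)^\alpha e^{h_\nu},\qquad
(x\circ f_\nu,h_\nu)=a_\nu+\psi^+_\nu(w^+)+\psi_\nu^-(w^-).
\end{equation}
Here $\alpha\in\mathbb Z^m$ is fixed, $c_\nu$ and $a_\nu$ are constants, and $a_\nu$ converges. The functions $\psi^\pm_\nu$ are smooth, vanish at $0$, and converge in $C^{\infty,\delta}$ for all $\delta<1$. At a puncture, $\psi^-_\nu=0$.
\end{lemma}

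\pf The winding vector $\alpha$ is bounded by Proposition \ref{derivative}, so we may take it constant. Choose $c_\nu$ so that $h_\nu$ vanishes at the node or puncture, or else at a point of the middle circle. Let $a_\nu$ be the value of $(x\circ f_\nu,h_\nu)$ at that point, and put $\psi_\nu=(x\circ f_\nu,h_\nu)-a_\nu$. All derivatives of $\psi_\nu$ of positive order are bounded, by Lemma \ref{disk}(3).

Fix $\epsilon>0$. By uniform convergence, the part of the neck beyond some fixed depth maps into the neighborhood that Lemma \ref{small} gives for $\epsilon$. Since $\dbar h_\nu=\dbar y_\nu$, the map $(v_\nu,\lambda'h_\nu)$ satisfies the hypothesis of Lemma \ref{decay} there, with constant $2\epsilon$, if $\lambda'$ is small. Its boundary derivative is bounded. So the $L^2$ norm of $d\psi_\nu$ at depth $\geq t$ is $O(e^{-\delta t})$, where $\delta\to1$ as $\epsilon\to0$. Interpolate with the bounds on higher derivatives, and integrate from the point where $\psi_\nu=0$. This gives
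\[\abs{\nabla^k\psi_\nu}\leq C_{k,\delta}\,e^{-\delta\cdot\mathrm{depth}}\qquad(k\geq0,\ \delta<1).\]

For infinite cylinders, let $\psi^\pm_\nu$ be the restrictions of $\psi_\nu$ to the branches. For a cylinder of length $L$, let $\psi_\nu^+=\beta(s-L/2)\psi_\nu$ and $\psi^-_\nu=\psi_\nu-\psi_\nu^+$, extended by zero. Here $\beta$ is a fixed cutoff, equal to $1$ below $-1$ and to $0$ above $1$. In all cases $\abs{\nabla^k\psi^\pm_\nu}\leq C_{k,\delta}\abs{w^\pm}^\delta$. A subsequence converges smoothly away from $0$. As the bound holds for every $\delta<1$, it converges in every $C^{\infty,\delta}$. \stop

\subsection{The family}\label{family}

If $\ex C_\nu=\ex T$, then $f_\nu$ has constant smooth part, and in one chart it is $(x_\nu,c_\nu\tilde w^\alpha)$. An annulus of length $1/\abs\alpha$ has image of bounded diameter and area at least $\abs\alpha/C$. So $\alpha$ is bounded by Lemma \ref{area}(1), and we may take it constant. What follows then applies with $\hC=\ex F\times\ex T$ and this single local formula.

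Make a list of all the constants attached to $f_\nu$: the coordinates of $\gamma_\nu$, the coordinates on $\mathcal S$, and the $c_\nu$ of every neck and disk. A coordinate $q$ on $\mathcal S$ is listed as $\tilde q$, which is $q\e0$ if $q\neq0$ and is the gluing constant of $\ex C_\nu$ if $q=0$. The other coordinates on $\mathcal S$ are listed as real numbers. This gives a point
\[p_\nu\in\R^d\times(\C^*\e\R)^N\]
whose real coordinates converge. Call a monomial $m$ on this space \emph{bounded} if $m(p_\nu)$ has nonnegative order and bounded smooth part. Call it a \emph{unit} if $m(p_\nu)$ eventually stays in a compact subset of $\C^*$.

\begin{lemma}\label{base}
Let $\mathcal N$ be a finite set of bounded monomials. After passing to a subsequence and changing coordinates by monomials, the $p_\nu$ lie in an exploded fibration $\ex F=\R^d\times(\C^*)^k\times\et{N-k}P$ and converge in it, and:
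\begin{enumerate}
\item each $m\in\mathcal N$ has nonnegative order on $\ex F$, and positive order if every $m(p_\nu)$ has positive order;
\item every unit is a smooth $\C^*$ valued function on $\ex F$.
\end{enumerate}
\end{lemma}

\pf The exponents of units form a saturated sublattice of $\mathbb Z^N$, which can only grow on passing to a subsequence. Choose a subsequence on which its rank $k$ is maximal; the lattice then no longer changes. Take units whose exponents are a basis as the first $k$ coordinates, and call the remaining coordinates $\tilde z$. This gives (2).

Arrange that the first $k$ coordinates converge, and that each $m\in\mathcal N$ has convergent smooth part and order always zero or always positive. If the limit is nonzero, $m$ is a unit. The other elements of $\mathcal N$ are units times monomials $m_j=\e{r_j}\tilde z^{\alpha_j}$ with $\totl{m_j(p_\nu)}\to0$. Define $P$ by the inequalities $r_j+\alpha_j\cdot a\geq0$, made strict when $m_j(p_\nu)$ has positive order. Then $p_\nu\in\ex F$ and (1) holds.

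For one large $\nu$, write $\tilde z(p_\nu)=c\e a$. For each $j$, either $r_j+\alpha_j\cdot a>0$, or it is zero and $\abs{c^{\alpha_j}}<1$. So $a'=a-\epsilon\log\abs c$ satisfies every inequality strictly for small $\epsilon>0$, and $P$ has interior. Let $p$ have $\tilde z=\e{a'}$, and the limiting values of the other coordinates. Every nonconstant smooth monomial on $\et{N-k}P$ vanishes at $p$. By Farkas' lemma its modulus is the smooth part of $\e r\prod\abs{m_j}^{\lambda_j}$, with $r,\lambda_j\geq0$ not all zero, so it tends to zero along $p_\nu$. Thus $p_\nu\to p$. \stop

Put in $\mathcal N$ each $\tilde q$, and the monomials defining the polytope of our chart on $\ex G$. Next, take a monomial defining one of the inequalities for the target chart of a neck or disk. On substituting (\ref{diskform}) or (\ref{neckform}), it becomes a $\C^*$ valued function times $m(\tilde w^+)^k$. Here $m$ is a monomial in the listed constants, and $k=0$ on a disk or on $\ex T$.
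\begin{itemize}
\item If $k\geq0$, put $m$ in $\mathcal N$. It is bounded, as is seen by evaluating $f_\nu$ at a point of the disk or on $\abs{w^+}=1$.
\item If $k<0$, the neck surrounds a node, since at a puncture a whole infinite edge maps into the polytope. Write $m(\tilde w^+)^k=m\tilde q^k(\tilde w^-)^{-k}$ and put $m\tilde q^k$ in $\mathcal N$. It is bounded, by evaluating on $\abs{w^-}=1$.
\end{itemize}
If the inequality is strict, the chosen monomial has positive order at $p_\nu$.

Take $\ex F$ from Lemma \ref{base}, and shrink it about $p$ when needed. Its coordinates give maps to $\ex G$ and $\mathcal S$. Define $\hC\to\ex F$ by pulling back $\mathcal C$, with the neck of a node replaced by $\tilde w^+\tilde w^-=\tilde q$ and the neck of a puncture by its explosion. The fiber over $p_\nu$ is $\ex C_\nu$, and the fiber over $p$ has smooth part $\Sigma$.

Consider a sequence of smooth maps $g_\nu$ from an open subset of $\hC$ to $\hB$, covering $\ex F\to\ex G$. Call it an \emph{extension} if it converges in every $C^{\infty,\delta}$ to a map $g_\infty$, and if $g_\nu$ restricts to $f_\nu$ over $p_\nu$ for large $\nu$. The smooth part of $g_\infty$ over $p$ is then given by $u$.

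Each neck and each disk carries an extension. Read (\ref{diskform}) or (\ref{neckform}) as a formula on $\hC$, replacing $c_\nu$ and the coordinates of $\gamma_\nu$ by the corresponding functions on $\ex F$. By the choice of $\mathcal N$, this is a smooth map to $\R^d\times\et mP$, the model of the target chart. It converges by the properties in Section \ref{curves}. Near $\Sigma$ it lands in the chart itself, because $u$ does. It remains to join these extensions.

\begin{lemma}\label{patch}
There is an extension on a neighborhood of $\Sigma$ in $\hC$. Over $p$, its limit agrees with the limit of each local formula.
\end{lemma}

\pf The necks are disjoint, so their formulas give an extension on their union. We add the disks one at a time, using their slight enlargements. Suppose that $g_\nu$ is an extension near a compact set $X\subset\Sigma$, and that $g'_\nu$ is the local formula on the next disk.

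Near a point $\sigma\in\Sigma$ where both are defined, both map into the chart of that disk. There each ratio $(\tilde z_j\circ g_\nu)/(\tilde z_j\circ g'_\nu)$ has the form $mR_\nu$, where $m$ is a fixed monomial on $\ex F$ and the $\C^*$ valued functions $R_\nu$ converge. This ratio is $1$ over $p_\nu$. Hence $m$ is a unit, and so a smooth function by Lemma \ref{base}(2). The ratio is therefore a convergent $\C^*$ valued function, and by continuity its limit is $1$ over $p$. Likewise the limit of $x\circ g_\nu-x\circ g'_\nu$ is zero over $p$.

So, near $\Sigma$ and for large $\nu$, the difference $\Delta_\nu$ of the two maps in the coordinates $(x,\log\tilde z)$ is a well defined small function. It converges, it vanishes over $p_\nu$, and its limit vanishes over $p$. Choose a cutoff $\chi$ equal to $1$ near $X$ and supported in the domain of $g_\nu$. On the disk, use $g'_\nu+\chi\Delta_\nu$ in these coordinates. This agrees with $g_\nu$ near $X$, so we obtain an extension near the union of $X$ and the disk. \stop

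By properness, after shrinking $\ex F$ this extension is defined on all of $\hC$. Call it $\hat f_\nu$, and its limit $\hat f$. This proves (1) and (2) of the theorem.

Let $f$ be the restriction of $\hat f$ over $p$. Away from the edges, the equation $\partial_\theta Y=J(v)\partial_sY$ passes to the limit. On the edges, $f$ is a monomial tangent to torus directions. So $f$ is holomorphic. It is stable by Proposition \ref{uniform}(2), or, for the domain $\ex T$, because $\alpha\neq0$. Under (S), Lemma \ref{smooth} applied to $f$ shows that the limits of the $\psi_\nu^\pm$ are smooth. The local formulas for $\hat f$, and therefore $\hat f$ itself, are then smooth.

Finally we compare energies, using integration along the fiber \cite{P4}. Suppose that a two-form on a refinement of the total space of a family of curves is locally a sum of terms $a\,db\wedge dc$. Then its integral over the fibers is locally a continuous function on a refinement of the base, and is locally constant if the form is closed.

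For large $\nu$, the maps $\hat f_\nu$ and $\hat f$ are homotopic over $\ex G$ along short geodesics. So integrating $\omega$ gives the same function on $\ex F$ for all of them, and its value at $p_\nu$ is $E(f_\nu)$. Nothing above depended on which limit $p$ of $p_\nu$ was used. Choose one which is a subsequential limit in the refinement. Then $E(f)=\lim E(f_\nu)$. If $\ex G$ is a point, $\omega$ is closed on the total space, so the function is constant near $p$. This proves Theorem \ref{main}. \stop

\end{document}
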